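\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf Unimodality and log-concavity of the crank of partitions\\ in two variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\bf Abstract.}
Let $M(m,n)$ be the number of partitions of $n$ whose crank is $m$. For fixed $n$, Ji and Zang proved that $M(m,n)$ is unimodal in $m$, and Mao, Shi and Zhu recently proved that it is log-concave in $m$. We treat $M$ as a function of both variables and determine its least log-concave majorant $\widehat M$ exactly, for $n$ large and $|m|\le n-72$. We find that $\widehat M=M$ except on the four half-lines $n-2|m|\in\{1,2\}$, and that $M=\lfloor\widehat M\rfloor$ on these half-lines too. Hence $M$ is unimodal along every line in a region $n\ge n_0$, $|m|\le n-1$. For $n\ge n_0$ and $|m|\le n-72$, the inequality $M(m,n)^2\ge M(m-a,n-b)M(m+a,n+b)$ holds for all $a,b$, except precisely when $n=2|m|+1$ and $(a,b)$ is $\pm1$ or $\pm2$ times $(\sgn m,1)$. We also show that $M(m+1,n)/M(m,n)$ increases with $n$ in this range when $m\ge0$. The same results, suitably shifted, hold for Dyson's rank and for each of Garvan's $k$-ranks.

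\vskip 2mm
\noindent{\bf Keywords}: Partition, crank, rank, unimodal, log-concave, total positivity

\noindent{\bf 2020 Mathematics Subject Classification.} 11P82, 05A17, 05A20

\section{Introduction}

The rank and the crank were introduced to explain Ramanujan's congruences for the partition function $p(n)$. The rank, due to Dyson \cite{Dyson}, is obtained by subtracting the number of parts from the largest part. The crank is due to Andrews and Garvan \cite{AG,Garvan88}. If a partition has $w$ parts equal to $1$, its crank is the largest part when $w=0$, and is the number of parts exceeding $w$, diminished by $w$, when $w>0$.

For $(m,n)\in\Z^2$, we write $M(m,n)$ and $N(m,n)$ for the numbers of partitions of $n$ with crank $m$ and with rank $m$. The empty partition has crank $0$. Ji and Zang \cite{JZ} described the shape of the rows and columns of the array $M(m,n)$.

\begin{thm}[Ji and Zang]\label{thm-JZ}
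The sequence $\{M(m,n)\}_{|m|\le n-1}$ is unimodal whenever $n\ge44$. Moreover, $M(m,n)\ge M(m,n-1)$ whenever $n\ge14$ and $0\le m\le n-2$.
\end{thm}

The unimodality of the rank was proved for large $n$ by Liu and Zhou \cite{LZ}, and for $n\ge39$ by Bringmann, Man and Rolen \cite{BMR}. Ji and Zang, and also Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM}, conjectured that the rows of both arrays are log-concave away from their ends. Zhou \cite{Zhou} proved this for large $n$. The conjectures were settled by Mao, Shi and Zhu \cite{MSZ}; see also Mao and Shi \cite{MS}. For the crank the result reads as follows.

\begin{thm}[Mao, Shi and Zhu]\label{thm-MSZ}
For $n\ge72$ and $|m|\le n-72$,
\[
M(m,n)^2>M(m-1,n)M(m+1,n).
\]
\end{thm}

Each of these inequalities compares entries of a single row or column. In this paper we compare arbitrary entries. For $P\in\Z^2$, define
\[
\widehat M(P)=\sup\ \prod_i M(P_i)^{w_i},
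\]
where the supremum is over all finite convex combinations $P=\sum_iw_iP_i$ with $P_i\in\Z^2$ and $w_i>0$. Thus $\widehat M$ is the least log-concave majorant of $M$, and $\widehat M(P)=M(P)$ says that every inequality implied by log-concavity holds at $P$. Our main result evaluates $\widehat M$. In the next four statements, $n_0$ is an absolute constant.

\begin{thm}\label{thm-hull}
For $n\ge n_0$ and $|m|\le n-72$,
\[
\widehat M(m,n)=
\begin{cases}
M(m,n)^{1/3}\,(M(m,n)+1)^{2/3},&\text{if }n-2|m|=1,\\[2pt]
M(m,n)^{2/3}\,(M(m,n)+1)^{1/3},&\text{if }n-2|m|=2,\\[2pt]
M(m,n),&\text{otherwise.}
\end{cases}
\]
In particular, $M(m,n)=\lfloor\widehat M(m,n)\rfloor$ throughout this range.
\end{thm}

For three equally spaced points we can list all the exceptions.

\begin{thm}\label{thm-three}
Let $n\ge n_0$, $|m|\le n-72$ and $(a,b)\in\Z^2$. The inequality
\begin{equation}\label{eq-three}
M(m,n)^2\ge M(m-a,n-b)\,M(m+a,n+b)
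\end{equation}
fails if and only if $n-2|m|=1$ and $(a,b)=t(\sgn m,1)$ with $t\in\{\pm1,\pm2\}$. It is strict whenever $|a|\ne|b|$.
\end{thm}

The exceptions disappear if one asks only for unimodality, and the whole range of $m$ in Theorem~\ref{thm-JZ} is then allowed.

\begin{cor}\label{cor-uni}
Let $P=(m,n)\in\Z^2$ with $n\ge n_0$ be a convex combination of lattice points $P_i=(m_i,n_i)$ with $|m_i|\le n_i-1$. Then
\[
M(P)\ge\min_iM(P_i).
\]
Hence, in the region $n\ge n_0$, $|m|\le n-1$, the values of $M$ along any line form a unimodal sequence.
\end{cor}

Monotone sequences count as unimodal here. For large $n$, horizontal and vertical lines give the two parts of Theorem~\ref{thm-JZ}, and the choice $(a,b)=(1,0)$ in Theorem~\ref{thm-three} gives Theorem~\ref{thm-MSZ}. The next result refines the inequality $M(m+1,n)\le M(m,n)$ in another way.

\begin{thm}\label{thm-ratio}
For $n\ge n_0$ and $0\le m\le n-72$,
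\begin{equation}\label{eq-ratio}
\frac{M(m+1,n)}{M(m,n)}<\frac{M(m+1,n+1)}{M(m,n+1)}<1 .
\end{equation}
\end{thm}

Our proofs also cover the numbers $N_k(m,n)$ of partitions of $n$ with at least $k-1$ successive Durfee squares and with $k$-rank $m$, introduced by Garvan \cite{Garvan94}. The case $k=2$ is Dyson's rank.

\begin{thm}\label{thm-k}
Fix $k\ge2$. Theorems~\ref{thm-hull}, \ref{thm-three} and \ref{thm-ratio} and Corollary~\ref{cor-uni} remain true, with $n_0$ depending on $k$, when $M(m,n)$ is replaced by $N_k(m,n+k-1)$ and $n-2|m|$ is replaced by $n-2|m|-3(k-1)$.
\end{thm}

The constant $72$ is best possible. Indeed, for $n\ge144$ the values of $M(m,n)$ at $m=n-70,\,n-71,\,n-72$ are $533623$, $609237$, $695578$, and $609237^2<533623\cdot695578$. The constant $n_0$ is effectively computable, but we have not computed it. So our results do not recover the explicit thresholds on $n$ in Theorems~\ref{thm-JZ} and \ref{thm-MSZ}.

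Section~\ref{sec-outline} outlines the proofs. Section~\ref{sec-hg} concerns two differences of the partition function. In Sections~\ref{sec-centre} and \ref{sec-F} we construct a smooth log-concave function that almost interpolates $M$. Theorems~\ref{thm-hull} and \ref{thm-three} and Corollary~\ref{cor-uni} are proved in Section~\ref{sec-hull}, and Theorem~\ref{thm-ratio} in Section~\ref{sec-ratio}. Section~\ref{sec-higher} shows that the higher order Tur\'an inequalities hold only in the vertical direction, and that total positivity of all orders fails. Section~\ref{sec-open} states two problems.

\section{The outline of the proofs}\label{sec-outline}

Fix $k\ge1$ and put $\kappa=2k-1$. Let $A(m,n)=M(m,n)$ if $k=1$, and $A(m,n)=N_k(m,n+k-1)$ if $k\ge2$. We prove everything for $A$, so that Theorem~\ref{thm-k} needs no separate proof. Implied constants may depend on $k$ and on the order of a derivative.

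We have $A(-m,n)=A(m,n)$. The generating functions in \cite{AG,Garvan88,Garvan94} are equivalent to the following formula.

\begin{thm}[Andrews and Garvan; Garvan]
Let $m\ge0$ and $d=n-m$, and assume $n\ge2$ if $k=1$. Then
\begin{equation}\label{eq-A}
A(m,n)=\sum_{j\ge1}(-1)^{j-1}\bigl(p(t_j)-p(t_j-j)\bigr),
\end{equation}
where
\[
t_j=d-(j-1)m-e_j,\qquad e_j=\frac{j(\kappa j-1)}2-(k-1).
\]
\end{thm}

Note that $e_1=0$ and $e_2=3k-2$. Put
\[
h(t)=p(t)-p(t-1),\qquad g(t)=p(t)-p(t-2),\qquad J=t_2=n-2m-e_2 .
\]
The first two terms of \eqref{eq-A} are $h(d)$ and $-g(J)$. Since $t_j\le J-(j-2)m-2$ for $j\ge3$,
\begin{equation}\label{eq-two}
A(m,n)=h(d)-g(J)\qquad\text{if }J\le m .
\end{equation}
The exceptional half-lines with $m\ge0$ are $J=0$ and $J=1$. They come from a single failure of convexity of the sequence $g(j)$.

The difficulty is that $h(d)$ is constant in the direction $(1,1)$. When $m$ is large, the curvature of $\log A$ in this direction is exponentially small. It can be much smaller than the relative error in the Hardy--Ramanujan approximation to $h(d)$. We therefore interpolate $p$ exactly by a smooth function and work in the coordinates $(m,d)$. The error in the first term then depends on $d$ alone, and it does not affect the small curvature.

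For small $m$ we convert the alternating sum into an integral with kernel $1/\sin\pi s$. Integrals of this kind were applied to the crank and the rank in \cite{MS,MSZ}. For large $m$ the first two terms dominate. A division into two such ranges already appears in \cite{Zhou}. After altering $g$ at small arguments, we obtain a strictly log-concave function $F\ge A$ that equals $A$ unless $J$ is less than a constant. The tangent planes of $\log F$ prove Theorem~\ref{thm-hull} at the points where $J$ is at least this constant. At the other points we write down supporting planes directly.

\section{The convexity properties of $h$ and $g$}\label{sec-hg}

The number $h(d)$ counts the partitions of $d$ without ones. Adding $1$ to the largest part shows that it is nondecreasing for $d\ge1$. The same injection gives the next two lemmas.

\begin{lem}\label{lem-upper}
For all $(m,n)\in\Z^2$, we have $A(m,n)\le h(n-|m|)$.
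\end{lem}

\begin{proof}
The case $k=1$, $n\le1$ is immediate. In the other cases we may take $m\ge0$. For $r\ge1$ put
\[
T(r,\nu)=\sum_{j\ge1}(-1)^{j-1}p\bigl(\nu-j(\kappa j-1)/2-jr\bigr).
\]
Summing \eqref{eq-A} over $m\ge r$ shows that $T(r,\nu)$ counts the partitions of $\nu$ whose crank (if $k=1$) or $k$-rank (if $k\ge2$) is at least $r$. The only exception is $T(1,1)=1$ for $k=1$, which exceeds the true count. Replacing $j$ by $j+1$ in \eqref{eq-A} gives
\[
h(d)-A(m,n)=T(m+\kappa,d)-T(m+\kappa+1,d-1).
\]
Adding $1$ to the largest part is injective. It does not decrease a positive crank. It also raises the $k$-rank by one, because it keeps the successive Durfee squares and adds a column of length one to the right of the first square. So the right-hand side is nonnegative.
\end{proof}

\begin{lem}\label{lem-g}
We have $g(j)=0$ for $j<0$, $g(0)=g(1)=g(2)=1$ and $g(3)=2$. Moreover, $g(j+1)-2g(j)+g(j-1)\ge0$ for $j\ge1$.
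\end{lem}

\begin{proof}
The listed values are clear. The second difference is the coefficient of $q^{j+1}$ in $(1-q)\prod_{i\ge3}(1-q^i)^{-1}$. The number of partitions of $j$ into parts at least $3$ is nondecreasing for $j\ge1$, so this coefficient is nonnegative.
\end{proof}

We now extend $p$ to the real line. Put
\[
c=\pi\sqrt{2/3},\qquad \beta(t)=\frac{c}{2\sqrt t},\qquad
H(t)=\frac{e^{c\sqrt{t-1/24}}}{4\sqrt3\,(t-1/24)}\Bigl(1-\frac1{c\sqrt{t-1/24}}\Bigr).
\]
Hardy and Ramanujan \cite{HR} proved that $p(\nu)=H(\nu)+O(e^{c\sqrt\nu/2})$. Let $H_0$ be a smooth function that vanishes for $t\le1$ and equals $H$ for $t\ge2$. Let $\varphi$ be smooth and supported in $(-\frac12,\frac12)$, with $\varphi(0)=1$. For $t\in\R$ define
\[
p(t)=H_0(t)+\sum_{\nu\ge0}\bigl(p(\nu)-H_0(\nu)\bigr)\varphi(t-\nu).
\]
This agrees with the partition function on $\Z$ and vanishes for $t\le-\frac12$. It also extends $h$ and $g$ to $\R$. For $t\ge2$ and $i\ge0$,
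\begin{equation}\label{eq-pH}
p^{(i)}(t)=H^{(i)}(t)+O(e^{c\sqrt t/2}).
\end{equation}
For large $z$ with $|\arg z|\le\pi/4$, and with a constant $C_0>0$,
\begin{equation}\label{eq-Hprime}
H'(z)=C_0z^{-3/2}e^{c\sqrt z}\bigl(1+O(|z|^{-1/2})\bigr).
\end{equation}
The same formula holds for $H(z)-H(z-1)$. Put $W_i(t)=t^{-(i+3)/2}e^{c\sqrt t}$. By \eqref{eq-pH}, \eqref{eq-Hprime} and Cauchy's estimates, for large real $t$,
\begin{equation}\label{eq-hg}
h(t)\asymp W_0(t),\qquad g^{(i)}(t)\asymp W_i(t),\qquad
(\log h)^{(l)}(t)=(c\sqrt t\,)^{(l)}+O(t^{-l})\quad(l\ge1).
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.

The function $W_i(t)e^{-c\sqrt t/2}$ is eventually increasing, and $c\sqrt t-c\sqrt v\ge\beta(d)(t-v)$ for $0\le v\le t\le d$. Hence, for $1\le t\le d$,
\begin{equation}\label{eq-decay}
W_i(t)\ll W_i(d)e^{-\beta(d)(d-t)/2},\qquad
p^{(i+1)}(v)\ll W_i(t)e^{-\beta(d)(t-v)/2}\quad\text{for all }v\le t.
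\end{equation}

The next lemma relies on the following result \cite[Proposition 1.6]{Zhou}; see also \cite[Theorem 2.1]{Yang}.

\begin{thm}[Zhou]\label{thm-h}
For integers $d\ge72$, we have $h(d)^2>h(d-1)h(d+1)$.
\end{thm}

Throughout, $\log0=-\infty$.

\begin{lem}\label{lem-h}
For each integer $d\ge72$ there are positive numbers $\alpha\asymp d^{-1/2}$ and $\gamma\asymp d^{-3/2}$ such that, for all $d'\in\Z$,
\begin{equation}\label{eq-support}
\log h(d')\le\log h(d)+\alpha(d'-d)-\gamma|d'-d| .
\end{equation}
\end{lem}

\begin{proof}
A table of $p(\nu)$ shows that $h(\nu)\le4$ for $\nu\le6$ and that $h(\nu+1)>1.14\,h(\nu)$ for $7\le\nu\le71$. It also gives
\[
h(72)=695578>4\cdot1.14^{72},\qquad h(73)=792906<1.14\,h(72).
\]
Let $\eta(\nu)=\log h(\nu)$ for $\nu\ge72$, and $\eta(\nu)=\log h(72)+(\nu-72)\log1.14$ for $\nu\le72$. Then $\eta\ge\log h$ on $\Z$. By Theorem~\ref{thm-h}, the sequence $\eta$ is concave, and strictly concave at each $d\ge72$. Being concave and unbounded above, it is strictly increasing. Thus \eqref{eq-support} holds with
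\[
\alpha=\frac{\eta(d+1)-\eta(d-1)}2,\qquad \gamma=\eta(d)-\frac{\eta(d+1)+\eta(d-1)}2 .
\]
The orders of magnitude follow from \eqref{eq-hg}.
\end{proof}

Finally, we replace $g$ by a strictly convex function.

\begin{lem}\label{lem-gstar}
There are an integer $J_0\ge4$ and a smooth function $g_*$ on $\R$ with the following properties.
\begin{itemize}
\item[\rm(1)] On $[J_0,\infty)$, we have $g_*=g$ and $g''\asymp W_2$.
\item[\rm(2)] For every integer $j$, we have $g_*(j)\le g(j)$.
\item[\rm(3)] On $(-\infty,J_0]$, the function $g_*$ and each of its derivatives are bounded, $g_*''>0$, and $0<g_*'\ll g_*''$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $J_0\ge4$ with $g''\asymp W_2$ on $[J_0-1,\infty)$. By Lemma~\ref{lem-g},
\[
g'(J_0)>g(J_0)-g(J_0-1)\ge g(j)-g(j-1)\qquad\text{for all integers }j\le J_0 .
\]
So the tangent line to $g$ at $J_0$ lies strictly below $g(j)$ at all integers $j<J_0$.

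Take a positive smooth function $\omega$ that equals $g''$ on $[J_0,\infty)$, is proportional to $e^t$ near $-\infty$, and satisfies $\int_{-\infty}^{J_0}\omega=g'(J_0)$. We may make $\int_{-1}^{J_0}\omega$ as small as we wish. Define $g_*$ by $g_*'(t)=\int_{-\infty}^t\omega$ and $g_*(J_0)=g(J_0)$. Then (1) and (3) hold. On $[-1,J_0]$ the function $g_*$ is as close to the tangent line as we wish, which gives (2) for $j\ge-1$. For $j<-1$ we have $g_*(j)<g_*(-1)\le0=g(j)$.
\end{proof}

\section{The alternating sum for small $m$}\label{sec-centre}

For real $m\ge-\frac12$ and real $d$, let $G(m,d)$ denote the right-hand side of \eqref{eq-A}. The sum is locally finite, so $G$ is smooth. From now on,
\[
\beta=\beta(d),\qquad x=\beta m,\qquad u(x)=-2\log(1+e^{-x}).
\]
We record that
\begin{equation}\label{eq-u}
u'(x)=1-\tanh\frac x2,\qquad u''(x)=-\frac12\sech^2\frac x2,\qquad \beta'(d)=-\frac{\beta}{2d}.
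\end{equation}
A function of $(m,d)$ is called \emph{negligible} if it and each of its partial derivatives are $O\bigl(h(d)\exp(-d^{1/11})\bigr)$.

\begin{lem}\label{lem-centre}
Let $d$ be large, $m\ge-\frac12$ and $x\le\log^2d$. Then $G(m,d)>0$, and for all $r,l\ge0$,
\begin{equation}\label{eq-centre}
\partial_m^r\partial_d^l\Bigl(\log G(m,d)-\log h(d)-u\bigl(\beta(d)m\bigr)\Bigr)\ll\beta^r\,d^{-9l/10-2/5}\,e^{-x}.
\end{equation}
Moreover, $G(m,d)-G(-m,d+2m)$ is negligible for $|m|\le\frac12$.
\end{lem}

\begin{proof}
Choose $K\in\Z+\frac12$ with $K=d^{3/10}+O(1)$, and keep it fixed when differentiating. For complex $s=\sigma+i\tau$ with $|s|\le2K$, put
\[
Y_s=(s-1)m+e_s,\qquad f(s)=H(d-Y_s)-H(d-Y_s-s).
\]
Since $Y_s=o(d)$, the function $f$ is holomorphic in this disc.

\medskip\noindent\emph{Step 1. An integral representation.}
Only $O(\sqrt d)$ terms of $G$ are nonzero, and $t_j\le d-(j-1)^2/2$. By \eqref{eq-decay} with $t=d$, the terms with $j>K$ have a negligible sum, since $\beta K^2\asymp d^{1/10}$. By \eqref{eq-pH}, we may replace $p$ by $H$ in the others. So $G$ differs negligibly from $\sum_{1\le j<K}(-1)^{j-1}f(j)$.

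We have
\[
c\sqrt{d-Y_s}=c\sqrt d-\beta Y_s+O(\beta|Y_s|^2/d),\qquad \beta|Y_s|^2/d\ll\beta K^2x^2+1 .
\]
Therefore $f(s)$ and each of its derivatives in $(m,d)$ are bounded by
\begin{equation}\label{eq-fbound}
d^{O(1)}h(d)\exp\Bigl(-(\sigma-1)x-\frac{\kappa\beta}2(\sigma^2-\tau^2)+O(\beta K^2x^2)\Bigr).
\end{equation}
Consider the rectangle $0\le\sigma\le K$, $|\tau|\le K$. On its upper, lower and right sides, $1/|\sin\pi s|\ll e^{-\pi|\tau|}$. Note that $x\ge-\beta/2$ and $\beta K\log^4d\to0$. On the upper and lower sides, the exponent in \eqref{eq-fbound} is thus at most $o(K)$. On the right side it is at most $-\beta K^2/2+\pi|\tau|+O(1)$. Hence the integral of $f(s)/\sin\pi s$ over any part of these three sides is negligible.

Put
\[
I_\sigma=\frac1{2i}\int_{\sigma-iK}^{\sigma+iK}\frac{f(s)}{\sin\pi s}\,ds .
\]
Since $f(0)=0$, the residue theorem shows that $G$ differs negligibly from each of
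\[
I_0\qquad\text{and}\qquad G_1=f(1)-f(2)+I_{5/2}.
\]
With $n=m+d$, the arguments of $H$ in $f(s)$ are $n+k-1-sm-\kappa s^2/2\pm s/2$. For fixed $n$, the substitution $(s,m)\mapsto(-s,-m)$ changes the sign of $f$. So $I_0$ is even in $m$, which proves the last assertion of the lemma.

\medskip\noindent\emph{Step 2. Evaluation of $G_1$.}
The functions $f(s)$ and $G_1$ extend holomorphically to the points $(m',d')$ of the polydisc
\[
|m'-m|\le1/\beta,\qquad |d'-d|\le d^{9/10}.
\]
Put $\xi=\beta(d')m'$, so that $|\xi-x|\le2$, and put $\varepsilon=\beta\log^4d$. On the polydisc,
\[
f(s)=s\int_0^1H'(d'-Y_s-sw)\,dw .
\]
For $1\le|s|\le2K$ we have $Y_s\ll|s|\sqrt d\log^2d$ and $e_s\ll|s|^2$. So \eqref{eq-Hprime} gives
\[
\frac{H'(d'-Y_s-sw)}{H'(d')}=\exp\bigl(-(s-1)\xi+O(\varepsilon|s|^2)\bigr).
\]
As $\varepsilon K\to0$, it follows that
\[
\frac{f(s)}{f(1)}=se^{-(s-1)\xi}\bigl(1+O(\varepsilon|s|^2e^{|s|/2})\bigr).
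\]
On the line $\sigma=5/2$ we have $e^{-(s-1)\xi}\ll e^{-3x/2+2|\tau|}$ and $|\sin\pi s|=\cosh\pi\tau$. Since $2+\frac12<\pi$,
\[
\frac{G_1}{f(1)}=1-2e^{-\xi}+\frac1{2i}\int_{5/2-i\infty}^{5/2+i\infty}\frac{se^{-(s-1)\xi}}{\sin\pi s}\,ds+O(\varepsilon e^{-x}).
\]
For real $\xi>0$, the residue theorem shows that the main term is
\[
\sum_{j\ge1}(-1)^{j-1}je^{-(j-1)\xi}=(1+e^{-\xi})^{-2}.
\]
By analytic continuation, the main term equals $(1+e^{-\xi})^{-2}$ for $|\operatorname{Im}\xi|<\pi$. This is bounded away from $0$ on the polydisc, so
\[
\log\frac{G_1}{f(1)}-u(\xi)\ll d^{-2/5}e^{-x}
\]
there. Now apply Cauchy's estimates. Since $G-G_1$ and $h(d)-f(1)$ are negligible and $x\le\log^2d$, we obtain \eqref{eq-centre}.
\end{proof}

\section{A smooth log-concave majorant}\label{sec-F}

For real $m\ge-\frac12$, with $J=n-2m-e_2$ as before, put
\[
F_+(m,n)=G(m,n-m)+g(J)-g_*(J).
\]
Take a smooth function $\chi$ with $\chi(m)+\chi(-m)=1$ and $\chi(m)=0$ for $m\le-\frac14$. Define
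\[
F(m,n)=\chi(m)F_+(m,n)+\chi(-m)F_+(-m,n),
\]
where a term is omitted when its factor $\chi$ vanishes. Then $F$ is smooth and even in $m$. By Lemma~\ref{lem-gstar}, at lattice points with $m\ge0$ and $n\ge2$,
\begin{equation}\label{eq-FA}
0\le F(m,n)-A(m,n)\ll1,\qquad\text{and}\qquad F(m,n)=A(m,n)\ \text{ if }J\ge J_0 .
\end{equation}
We write
\[
\Phi(m,n)=\log F(m,n),\qquad \Psi(m,d)=\Phi(m,m+d).
\]

\begin{thm}\label{thm-F}
There is an integer $d_0\ge72$ such that, on the convex set
\[
\Omega=\{(m,n)\in\R^2:\ n-|m|\ge d_0\},
\]
we have $F(m,n)\ge h(n-|m|)/5>0$ and the Hessian of $\Phi$ is negative definite. Moreover, uniformly for $m\ge0$,
\begin{equation}\label{eq-vertical}
\Phi_{nn}=-\frac{\beta}{2d}+O(d^{-2}),\qquad \partial_n^l\Phi\ll d^{1/2-l}+d^{-9l/10}\quad(l\ge1).
\end{equation}
\end{thm}

\begin{proof}
By symmetry we may take $m\ge0$, and we let $d$ be large. Since $\partial_n^l\Phi=\partial_d^l\Psi$ and the change of variables is linear, it is enough to work with $\Psi$. There are two cases.

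\medskip\noindent\emph{Case 1: $x\le\log^2d$.}
Here $J>d/2>J_0$. By the last assertion of Lemma~\ref{lem-centre}, the difference $F(m,m+d)-G(m,d)$ is negligible. So \eqref{eq-centre} holds with $\Psi$ in place of $\log G$. As $u(x)\ge-\log4$, the lower bound on $F$ follows. Also $u^{(r)}(x)\ll e^{-x}$, so \eqref{eq-hg} gives \eqref{eq-vertical}. By \eqref{eq-u},
\[
-\Psi_{mm}\asymp\beta^2e^{-x},\qquad -\Psi_{dd}\asymp\beta^3,\qquad \Psi_{md}\ll\beta^3(1+x)e^{-x}.
\]
Hence $\Psi_{md}^2\ll\beta\,\Psi_{mm}\Psi_{dd}$, and the Hessian is negative definite.

\medskip\noindent\emph{Case 2: $x>\log^2d$.}
Write $F=h(d)-S(m,d)$, where
\[
S=g_*(J)-\sum_{j\ge3}(-1)^{j-1}\bigl(p(t_j)-p(t_j-j)\bigr).
\]
We claim that $S$ and each of its derivatives are $O_B(d^{-B}h(d))$ for every $B$, and that
\begin{equation}\label{eq-S}
S_{mm}>0,\qquad |S_m|+|S_{md}|\ll\sqrt d\;S_{mm}.
\end{equation}

If $J<J_0$, then $J<m$ and $S=g_*(J)$. The claims then follow from Lemma~\ref{lem-gstar}(3).

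If $J\ge J_0$, we apply \eqref{eq-decay} with $t=J$. Any derivative of order $r$ of the sum over $j\ge3$ is
\[
\ll W_r(J)\sum_{j\ge3}j^{r+1}e^{-(j-2)x/2}\ll e^{-x/2}W_r(J).
\]
So the derivatives of $S$ of order $r$ are $O(W_r(J))$, and $S_{mm}\asymp W_2(J)$. Since $W_1(J)\le\sqrt d\,W_2(J)$, we obtain \eqref{eq-S}. The first claim follows from $W_r(J)\ll h(d)e^{-x/2}$.

The first claim shows that, for all $r,l\ge0$ and every $B$,
\begin{equation}\label{eq-outer}
\partial_m^r\partial_d^l\bigl(\Psi-\log h(d)\bigr)\ll_B d^{-B}.
\end{equation}
This gives the lower bound on $F$ and \eqref{eq-vertical}. Furthermore, by \eqref{eq-S},
\[
-\Psi_{mm}=\frac{S_{mm}}F+\frac{S_m^2}{F^2}\ge\frac{S_{mm}}F>0,\qquad
\Psi_{md}=\frac{S_m\Psi_d-S_{md}}F\ll\sqrt d\,\frac{S_{mm}}F .
\]
Since $S_{mm}/F\ll d^{-3}$, we find $\Psi_{md}^2\ll d^{-2}|\Psi_{mm}|$. As $-\Psi_{dd}\asymp d^{-3/2}$, the Hessian is again negative definite.
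\end{proof}

\section{Proofs of Theorems~\ref{thm-hull} and \ref{thm-three} and Corollary~\ref{cor-uni}}\label{sec-hull}

Define $\widehat A$ in the same way as $\widehat M$, so that $\widehat A\ge A$. If $\ell$ is an affine function with $\ell\ge\log A$ on $\Z^2$, then $\log\widehat A\le\ell$ on $\Z^2$.

\begin{proof}[Proof of Theorem~\ref{thm-hull}]
Let $P=(m,n)$ with $n$ large and $d=n-|m|\ge72$. We treat $m\ge0$, the case $m<0$ being symmetric. For a lattice point $Q=(m',n')$, put
\[
d'=n'-m',\qquad J'=n'-2m'-e_2 .
\]
Let $D$ be the half-diagonal through $P$, consisting of the lattice points with $m'\ge0$ and $d'=d$. We construct a suitable $\ell$ in three cases.

\medskip\noindent\emph{Case 1: $J\ge J_0$.}
Then $d>n/2$, so $P\in\Omega$. Let $\ell$ be the tangent plane of $\Phi$ at $P$. By \eqref{eq-FA}, $\ell(P)=\log A(P)$. By Theorem~\ref{thm-F} and \eqref{eq-FA},
\[
\ell(Q)>\Phi(Q)\ge\log A(Q)\qquad\text{for }Q\in\Omega,\ Q\ne P.
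\]
Now let $Q\notin\Omega$ with $A(Q)>0$. By Lemma~\ref{lem-upper}, we have $0\le n'-|m'|<d_0$ and $A(Q)\le h(d_0)$. Fix an integer $d_1>d_0$ with $h(d_1)\ge15h(d_0)$, and put $Q_1=(m',|m'|+d_1)\in\Omega$. By Theorem~\ref{thm-F},
\[
\ell(Q)\ge\ell(Q_1)-d_1|\Phi_n(P)|\ge\log\bigl(3h(d_0)\bigr)-O(n^{-1/2})>\log A(Q).
\]
Thus $\ell>\log A$ at every lattice point other than $P$, and $\widehat A(P)=A(P)$.

\medskip\noindent\emph{Case 2: $J<0$.}
By \eqref{eq-two}, $A(P)=h(d)$. With $\alpha$ as in Lemma~\ref{lem-h}, take
\[
\ell(Q)=\log h(d)+\alpha(d'-d).
\]
Since $\alpha>0$ and $d'\ge n'-|m'|$, Lemmas~\ref{lem-upper} and \ref{lem-h} give $\ell\ge\log A$, with strict inequality off $D$. So $\widehat A(P)=A(P)$.

\medskip\noindent\emph{Case 3: $0\le J<J_0$.}
Again $d>n/2$ is large. For integers $j\le d-e_2$, let $\lambda(j)$ be the value of $\log A$ at the point of $D$ with $J'=j$. By \eqref{eq-two},
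\[
\lambda(j)=\log\bigl(h(d)-g(j)\bigr)\qquad(j\le J_0+1).
\]
In particular,
\begin{equation}\label{eq-values}
e^{\lambda(j)}=
\begin{cases}
h(d),&j\le-1,\\
h(d)-1,&j=0,1,2,\\
h(d)-2,&j=3.
\end{cases}
\end{equation}
Let $\widehat\lambda$ be obtained from $\lambda$ by replacing the values at $0$ and $1$ with the linear interpolation between $-1$ and $2$.

The sequence $\widehat\lambda$ is concave. At $j\le2$ this follows from \eqref{eq-values}. At $3\le j\le J_0$ it follows from Lemma~\ref{lem-g}, because a positive concave sequence is log-concave. At $j>J_0$ it follows from \eqref{eq-FA} and Theorem~\ref{thm-F}. Since $\widehat\lambda$ is constant for $j\le-1$, it is also nonincreasing.

Put $\theta=\widehat\lambda(J)-\widehat\lambda(J+1)$, so that $0\le\theta\ll1/h(d)$. With $\alpha$ and $\gamma$ as in Lemma~\ref{lem-h}, define
\[
\ell(Q)=\widehat\lambda(J)+\alpha(d'-d)-\theta(J'-J).
\]
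The concavity of $\widehat\lambda$ gives $\ell\ge\log A$ on $D$. We claim that
\begin{equation}\label{eq-gap}
\ell(Q)-\log A(Q)\ge\gamma/2\qquad\text{for }Q\notin D.
\end{equation}
We may assume that $n'\ge|m'|$, since otherwise $A(Q)=0$.

Suppose first that $m'\ge0$, so that $d'\ne d$. Then $J'-J\le d'$ and $1+d'\le(d+2)|d'-d|$. Also $\widehat\lambda(J)=\log h(d)+O(1/h(d))$. By Lemma~\ref{lem-h},
\[
\ell(Q)-\log h(d')\ge\gamma|d'-d|-O\Bigl(\frac{1+d'}{h(d)}\Bigr)\ge\frac\gamma2 ,
\]
and Lemma~\ref{lem-upper} gives \eqref{eq-gap}. If $m'<0$, the bounds just proved show that $\ell(-m',n')\ge\log A(Q)$. Moreover,
\[
\ell(m',n')-\ell(-m',n')=2|m'|(\alpha-2\theta)\ge\gamma/2 .
\]
This proves \eqref{eq-gap}.

It follows that $\log\widehat A(P)\le\widehat\lambda(J)$. For $J\ge2$ this says $\widehat A(P)=A(P)$. For $J\in\{0,1\}$, the bound is attained by writing $P$ as a convex combination of the points of $D$ with $J'=-1$ and $J'=2$. By \eqref{eq-values},
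\[
\widehat A(P)=A(P)^{(1+J)/3}\bigl(A(P)+1\bigr)^{(2-J)/3}.
\]
This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Keep the above notation and let $v=(a,b)\ne0$. In each case $2\ell(P)=\ell(P-v)+\ell(P+v)$.

Suppose that one of $P\pm v$ is not in $D$, as must happen when $a\ne b$. In Cases 1 and 2, it follows at once that \eqref{eq-three} holds strictly. In Case 3 the same follows from \eqref{eq-gap}, because
\[
\ell(P)-\log A(P)\ll1/h(d)=o(\gamma).
\]

Now suppose that both points lie in $D$. We may take $v=t(1,1)$ with $t\ge1$. By Theorem~\ref{thm-hull}, only $J\in\{0,1\}$ needs attention, and we must compare $2\lambda(J)$ with $\lambda(J-t)+\lambda(J+t)$. If $J+t\ge3$, then
\[
A(P-v)A(P+v)\le(h(d)-2)\,h(d)<(h(d)-1)^2=A(P)^2 .
\]
If $J=t=1$, the three values are equal. If $J=0$ and $t\in\{1,2\}$, then both points do lie in $D$, and
\[
A(P-v)A(P+v)=(h(d)-1)\,h(d)>A(P)^2 .
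\]
These are exactly the stated exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-uni}]
Let $d=n-|m|$. If $d\ge72$, Theorem~\ref{thm-hull} gives
\[
\min_iA(P_i)\le\widehat A(P)<A(P)+1,
\]
and the claim follows because $A$ takes integer values.

If $d<72$, then $A(P)=h(d)$ by \eqref{eq-two}. The function $n-|m|$ is concave, so $1\le n_i-|m_i|\le d$ for some $i$. By Lemma~\ref{lem-upper} and the monotonicity of $h$, we get $A(P_i)\le h(d)=A(P)$.

Finally, a sequence with $y_j\ge\min(y_i,y_l)$ for all $i<j<l$ has no strict descent followed later by a strict ascent. It is therefore unimodal.
\end{proof}

\section{On $M(m,n)M(m+1,n+1)>M(m+1,n)M(m,n+1)$}\label{sec-ratio}

\begin{lem}\label{lem-mixed}
For real $m\ge0$ and large $d$, we have $\Phi_{mn}\ge c_1d^{-3/2}\min(1,x)$ with a constant $c_1>0$.
\end{lem}

\begin{proof}
We have $\Phi_{mn}=\Psi_{md}-\Psi_{dd}$. For $x>\log^2d$, the claim follows from \eqref{eq-outer} and \eqref{eq-hg}. For $x\le\log^2d$, we use \eqref{eq-centre} for $\Psi$, together with \eqref{eq-u}, to get
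\[
\Phi_{mn}=\frac\beta{2d}\Bigl(\tanh\frac x2+\frac x2\sech^2\frac x2+o(1)\Bigr).
\]
This proves the claim for $x\ge1$. For $0\le x\le1$, the same formulas give
\[
\Phi_{mmn}=\Psi_{mmd}-2\Psi_{mdd}+\Psi_{ddd}
=\frac{\beta^2}{2d}\Bigl(\Bigl(1-\frac x2\tanh\frac x2\Bigr)\sech^2\frac x2+o(1)\Bigr)\asymp d^{-2}.
\]
Since $\Phi$ is even in $m$, we have $\Phi_{mn}(0,n)=0$. Integrating in $m$ with $n$ fixed completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ratio}]
Suppose first that $d=n-m$ exceeds a sufficiently large constant. Integrating Lemma~\ref{lem-mixed} over $[m,m+1]\times[n,n+1]$ gives
\[
\Phi(m,n)+\Phi(m+1,n+1)-\Phi(m+1,n)-\Phi(m,n+1)\ge c_2d^{-2}
\]
with $c_2>0$. By \eqref{eq-FA}, replacing $\Phi$ by $\log A$ changes the left-hand side by $O(1/h(d))$. So the first inequality in \eqref{eq-ratio} holds.

If $d\ge72$ is below that constant and $n$ is large, then by \eqref{eq-two} the inequality reads $h(d)^2>h(d-1)h(d+1)$. This is Theorem~\ref{thm-h}.

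For fixed $m$, Lemma~\ref{lem-centre} shows that $A(m+1,n)/A(m,n)\to1$ as $n\to\infty$. The ratio is strictly increasing in the stated range, so it stays below $1$.
\end{proof}

\section{On inequalities of higher order}\label{sec-higher}

It is natural to ask whether Theorems~\ref{thm-three} and \ref{thm-ratio} are the first members of infinite families of inequalities. For the former, the standard family expresses that the Jensen polynomials
\[
\mathcal J_{r,P,v}(X)=\sum_{j=0}^r\binom rjA(P+jv)X^j
\]
have only real zeros. In the direction $v=(1,0)$, Zhou \cite{Zhou} observed numerically that this fails for $r=3$, and suggested that asymptotic expansions would prove it. The following theorem covers every direction.

\begin{thm}
Fix $r\ge3$ and a nonzero $v=(a,b)\in\Z^2$. The polynomial $\mathcal J_{r,P,v}$ has only real zeros for all $P=(m,n)$ with $n-|m|$ sufficiently large if and only if $a=0$.
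\end{thm}

\begin{proof}
Let $a=0$ and, by symmetry, $m\ge0$. We use the criterion of Griffin, Ono, Rolen and Zagier \cite[Theorems 3 and 6]{GORZ}. It states that if positive numbers $y_0,\dots,y_r$ depending on a parameter satisfy
\[
\log(y_j/y_0)=b_1j-\delta^2j^2+\sum_{l=3}^rb_lj^l+o(\delta^r),
\]
with $\delta\to0^+$ and $b_l=o(\delta^l)$ for $3\le l\le r$, then $\sum_j\binom rjy_jX^j$ eventually has only real zeros. Take $y_j=A(m,n+jb)$ and $\delta^2=-b^2\Phi_{nn}/2\asymp d^{-3/2}$. The hypotheses follow from Taylor's formula, \eqref{eq-FA} and \eqref{eq-vertical}, uniformly in $m$.

Now let $a\ne0$. Take $m=\lfloor3/\beta(d)\rfloor$ and $P=(m,m+d)$ with $d\to\infty$. Suppose that $\mathcal J_{r,P,v}$ has only real zeros. Differentiating $r-3$ times, we see that the same holds for $y_0+3y_1X+3y_2X^2+y_3X^3$, where now $y_j=A(P+(r-3+j)v)$. Put $q_j=1-y_{j-1}y_{j+1}/y_j^2$. The nonnegativity of the discriminant means that $4q_1q_2\ge(q_1+q_2-q_1q_2)^2$, which implies
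\[
(q_1-q_2)^2\le2q_1q_2(q_1+q_2).
\]
By \eqref{eq-centre} and \eqref{eq-hg},
\[
q_1\sim q_2\sim-a^2\beta^2u''(3),\qquad q_1-q_2\sim a^3\beta^3u'''(3).
\]
Hence $u'''(3)^2\le-4u''(3)^3$. By \eqref{eq-u} this says $\sinh^2(3/2)\le2$, which is false.
\end{proof}

Theorem~\ref{thm-ratio} asserts the positivity of minors of order two of the array $A(m,n)$, $m\ge0$. This does not extend to all orders.

\begin{thm}
There is an integer $r$ such that, for every sufficiently large $L$, there are integers $0<m_1<\dots<m_r$ and $n_1<\dots<n_r$ with $m_j\asymp L$, $n_i\asymp L^2$ and
\[
\det\bigl(A(m_j,n_i)\bigr)_{1\le i,j\le r}<0 .
\]
\end{thm}

\begin{proof}
Let $\Lambda(t)=\sech^2(e^t)$. Suppose that $\det(\Lambda(\tau_j-\sigma_i))\ge0$ for all $r$ and all $\sigma_1<\dots<\sigma_r$, $\tau_1<\dots<\tau_r$. Then the integrable function $e^t\Lambda(t)$ is a P\'olya frequency function. By a theorem of Schoenberg \cite{Sch}, its two-sided Laplace transform is the reciprocal of an entire function, and so has no zeros in its strip of convergence. However, for $\operatorname{Re}z>0$,
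\[
\int_{-\infty}^\infty e^{zt}\Lambda(t)\,dt=2^{2-z}(1-2^{2-z})\Gamma(z)\zeta(z-1),
\]
which vanishes at $z=2+2\pi i/\log2$. So one of the determinants is negative.

With the corresponding $\sigma_i$ and $\tau_j$, take $n_i=\lfloor L^2e^{2\sigma_i}\rfloor$ and $m_j=\lfloor4Le^{\tau_j}/c\rfloor$. By Lemma~\ref{lem-centre} and \eqref{eq-hg},
\[
\frac{4A(m_j,n_i)}{h(n_i)}\longrightarrow\Lambda(\tau_j-\sigma_i)\qquad(L\to\infty),
\]
and the theorem follows.
\end{proof}

\section{Open problems}\label{sec-open}

Theorems~\ref{thm-hull}, \ref{thm-three} and \ref{thm-ratio} leave finitely many points $(m,n)$ in their ranges undecided. Settling them would require explicit forms of the estimates in Sections~\ref{sec-centre} and \ref{sec-F}, followed by a computation, as was done for rows in \cite{MS,MSZ}.

\begin{prob}
Find the least admissible $n_0$ in each of these theorems and in Corollary~\ref{cor-uni}.
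\end{prob}

The last proof in Section~\ref{sec-higher} gives no bound on the order at which total positivity fails.

\begin{prob}
Find the largest $r$ for which there is a constant $C$ such that every minor of order at most $r$ of the array $M(m,n)$, formed from entries with $0\le m\le n-C$, is positive.
\end{prob}

\end{document}
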